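\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\tr}{trace}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title{A short proof of the geometric Milnor--Wood inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By the theorems of Milnor and Wood (\cite{Mil}, \cite{Woo}), a flat circle bundle over a closed oriented surface $\Sigma$ of genus at least $2$ has Euler number at most $|\chi(\Sigma)|$ in absolute value. For holonomy in $\mathrm{PSL}_2(\mathbf R)$, this number is proportional to a signed hyperbolic area, a notion which extends to every dimension.

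Let $X=X_1\times\dots\times X_p$ be a product of negatively curved symmetric spaces of dimensions $n_i\ge3$, and let $n=\sum n_i$. We give $X$ the symmetric metric $g_0$ of least normalized entropy, written out in \S\ref{metric}, and denote its volume form by $\omega$. Let $(Y,g)$ be a closed connected Riemannian $n$-manifold with fundamental group $\Gamma$, and let $\rho:\Gamma\to\Isom(X,g_0)$ be a representation. We orient $\wt Y$ and assume that $\rho(\gamma)$ preserves orientation exactly when $\gamma$ does. The Jacobian of a $\rho$-equivariant map is then a function on $Y$.

\begin{definition}
For a $\rho$-equivariant Lipschitz map $f:\wt Y\to X$, put
$$\vol(\rho)=\int_Yf^*\omega=\int_Y\Jac f\,dv_g .$$
\end{definition}

Pull-back by a locally Lipschitz map commutes with $d$ in the weak sense, as one sees by mollifying in charts. Stokes' formula, applied to the geodesic homotopy between two such maps, shows that $\vol(\rho)$ is independent of $f$. (If $Y$ is not orientable, Stokes' formula and degrees are used on its orientation cover.)

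For real hyperbolic targets, a sharp bound on this invariant is due to A.~Reznikov \cite{Rez}, and the extremal case was treated by N.~Dunfield \cite{Dun}. The general bound involves the volume entropy $\Ent(Y,g)$, the exponential growth rate of the volume of balls in $\wt Y$. It was found by G.~Besson, G.~Courtois and S.~Gallot (\cite{BCG07}, Theorems 1.4 and 4.2). The case of maps to a locally symmetric manifold had been settled in \cite{BCG95} in rank one, and by C.~Connell and B.~Farb \cite{CF} for products.

\begin{theorem}[Besson--Courtois--Gallot]\label{main}
In this setting:
\begin{itemize}
\item[i)] $\displaystyle|\vol(\rho)|\le\Big(\frac{\Ent(Y,g)}{\Ent(X,g_0)}\Big)^n\vol(Y,g)$.
\item[ii)] If $\Ent(Y,g)>0$, equality holds if and only if $\rho$ is injective, $\rho(\Gamma)$ acts freely, properly and cocompactly on $X$, and $(Y,g)$ is homothetic to $(X/\rho(\Gamma),g_0)$.
\end{itemize}
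\end{theorem}

The hypothesis $n_i\ge3$ is that of \cite[\S4]{BCG07}; two different hyperbolic structures on a surface show that ii) needs it. The hypothesis $\Ent(Y,g)>0$ is implicit there. It excludes the case where both sides vanish, as they do for a flat torus.

We give a short and complete proof of this theorem. It follows the barycenter method of \cite{BCG95}, and simplifies each of its three parts.

\emph{The determinant inequality.} The method rests on a sharp inequality between two determinants and on its stability. Both \cite{CF} and \cite{BCG07} take it from earlier work of Besson, Courtois and Gallot, see \cite[Appendix B]{BCG95}. Y.~Ruan \cite{Rua} observed that the argument there uses complex structures which do not exist on the Cayley plane, and repaired it by a separate case analysis. We prove the inequality and its stability together, for all rank one spaces at once (Lemma \ref{det}). The reduction to a scalar inequality by concavity is modelled on \cite{BCG95}. The new observations are that this reduction needs only two general properties of the curvature tensor, and that the scalar inequality, with its error term, is a case of Popoviciu's inequality \cite{Pop}.

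\emph{The equivariant maps.} We minimize a weighted sum of explicit convex functions centered on an orbit, so no boundary measures are needed. Barycenters of measures carried by $X$ itself were used by A.~Sambusetti \cite{Sam}, and orbit sums of modified distance functions by A.~Song \cite{Son}; see also \cite{Jan} for products. Potentials of $\log\cosh$ type occur in \cite{JK}.

\emph{The equality case.} A differential inequality for one scalar function replaces the argument by Egorov's theorem and parallel transport in \cite[Lemmas 4.6--4.9]{BCG07}. The limit map is then smooth by Weyl's lemma, following an argument of Reshetnyak (see \cite{KMS} for the Riemannian version). This replaces the $p$-energies and the regularity theory of harmonic maps used in \cite{BCG07}.

\section{Geometry of the target}

We write $|\cdot|$ for the Hilbert--Schmidt norm of a linear map, and $v\otimes v$ for the map $w\mapsto\langle v,w\rangle v$.

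\subsection{Curvature in rank one}\label{curv}

Consider a negatively curved symmetric space of dimension $m\ge3$, with maximal sectional curvature $-1$. Let $\nu=1,2,4,8$ according as it is real, complex, quaternionic or Cayley hyperbolic. Its entropy is $E=m+\nu-2$. In every case $m\ge\nu+2$, that is,
\begin{equation}\label{dim}
2\nu\le E .
\end{equation}
For a unit vector $v$, the Jacobi operator $R_v$, with the sign which makes it nonnegative, has eigenvalues $0,1,4$ with multiplicities $1,\,m-\nu,\,\nu-1$. Let $N_v$ be the orthogonal projection onto the eigenspace of $4$, so that
$$3N_v=R_v-|v|^2I+v\otimes v .$$
We use two consequences of this formula. First, the right-hand side is quadratic in $v$. Hence there is a \emph{linear} map $\Phi$ on symmetric endomorphisms such that
$$E\,\Phi(v\otimes v)=I-v\otimes v+N_v\qquad(|v|=1).$$
Second, the space is Einstein, so $\sum_jR_{e_j}$ is scalar for every orthonormal basis $(e_j)$. Then $\sum_jN_{e_j}$ is scalar too, and its trace gives
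\begin{equation}\label{einstein}
\sum_jN_{e_j}=(\nu-1)I .
\end{equation}
Thus $\Phi(I)=I$. Since $\Phi(v\otimes v)\ge0$, the map $\Phi$ preserves the order of symmetric endomorphisms.

\subsection{Metric and entropy}\label{metric}

Let $g_i$ be the metric of $X_i$ normalized as above, and $d_i$, $E_i$, $\Phi_i$ the corresponding distance, entropy and linear map. We take
$$g_0=\bigoplus_i\frac{E_i^2}{n_i}\,g_i .$$
The $i$-th factor now has entropy $\sqrt{n_i}$. Squares of entropies add in a product, so
$$\Ent(X,g_0)=\sqrt n .$$
Multiplying lengths in the $i$-th factor by $t_i$, with $\prod t_i^{n_i}=1$, changes the squared entropy to $\sum n_it_i^{-2}\ge n$, with equality only if all $t_i=1$. So $g_0$ is the minimizing metric of \cite{BCG07} up to a constant factor, which does not affect Theorem \ref{main}.

\subsection{Convex functions}

Let $r$ be the distance to a point in the space of \S\ref{curv}, and $v=\nabla r$. On the three eigenspaces of $R_v$, the Hessian of $r$ equals $0$, $\coth r$ and $2\coth2r$. The smooth function $\frac12\log\cosh2r$ therefore has gradient $\tanh(2r)\,v$, and its Hessian has eigenvalues
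$$\frac2{\cosh^22r}\in(0,2],\qquad\tanh2r\,\coth r\in[1,2],\qquad2 .$$
This Hessian is positive definite and lies between $E\,\Phi(v\otimes v)$ and $2I$. At $r=0$ the same holds for any unit vector $v$.

For $x,z\in X$ put
$$u_z(x)=\sum_i\frac{E_i}2\log\cosh2d_i(x_i,z_i).$$
This is a proper nonnegative function of $x$. An isometry $\alpha$ of $(X,g_0)$ permutes the de Rham factors, exchanging only factors of the same type, so $u_{\alpha z}\circ\alpha=u_z$.

From now on we compute with $g_0$. Let $v_i$ be the unit radial vector in the $i$-th factor. The Hessian $\nabla^2u_z$ is block diagonal and positive definite, and the formulas above become
\begin{equation}\label{u}
\nabla u_z=\sum_i\tau_i\sqrt{n_i}\,v_i\quad(0\le\tau_i<1),\qquad
n_i\Phi_i(v_i\otimes v_i)\le(\nabla^2u_z)_i\le\frac{2n_i}{E_i}I\le3I .
\end{equation}
In particular $|\nabla u_z|^2\le n$.

\subsection{The determinant inequality}

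We begin with the required case of Popoviciu's inequality, and include its classical proof.

\begin{lemma}\label{pop}
Let $a_1,\dots,a_m>0$ have sum $m$, and let $b_j=\frac{m-a_j}{m-1}$. If $\psi$ is convex and $C^2$ on $(0,m)$, with $\psi(1)=\psi'(1)=0$, then
$$(m-1)\sum_j\psi(b_j)\le\sum_j\psi(a_j).$$
\end{lemma}

\begin{proof}
By Taylor's formula,
$$\psi(t)=\int_0^1(s-t)_+\psi''(s)\,ds+\int_1^m(t-s)_+\psi''(s)\,ds .$$
It is therefore enough to treat $\psi=\ell_+$, where $\ell$ is affine and $\ell(1)\le0$. Put $\sigma=\sum_j\ell(a_j)=m\ell(1)\le0$, so that $(m-1)\ell(b_j)=\sigma-\ell(a_j)$. We may assume that $P=\{j:\ell(b_j)>0\}$ is nonempty. Then $|P|\sigma\le\sigma$, and
$$(m-1)\sum_j\ell_+(b_j)=|P|\sigma-\sum_{j\in P}\ell(a_j)\le\sum_{j\notin P}\ell(a_j)\le\sum_j\ell_+(a_j).\qedhere$$
\end{proof}

\begin{lemma}\label{det}
In the notation of \S\ref{curv}, every positive definite $A$ of trace $m$ satisfies
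$$\frac{\det A}{(\det\Phi(A))^2}\le\exp\Big(-\frac{|A-I|^2}{2Em^2}\Big).$$
\end{lemma}

\begin{proof}
Write $A=\sum a_j\,e_j\otimes e_j$ in an orthonormal eigenbasis, and define $b_j$ as in Lemma \ref{pop}. Then
$$E\,\Phi(A)=mI-A+\sum_ja_jN_{e_j}=\sum_jb_j\,(m-1)\,e_j\otimes e_j+\sum_ja_jN_{e_j}.$$
By \eqref{einstein}, the nonnegative operators $(m-1)e_j\otimes e_j$ and $N_{e_j}$ add up to $EI$. So the eigenvalue of $\Phi(A)$ at a unit eigenvector $w$ is a convex combination of the $b_j$ and the $a_j$, with coefficients $(m-1)\langle e_j,w\rangle^2/E$ and $\langle N_{e_j}w,w\rangle/E$. Apply the concavity of $\log$, and sum over an orthonormal eigenbasis of $\Phi(A)$:
$$E\log\det\Phi(A)\ge(m-1)\sum_j\log b_j+(\nu-1)\log\det A .$$
Next apply Lemma \ref{pop} to $\psi(t)=t-1-\log t-(t-1)^2/2m^2$, which is convex on $(0,m)$. Since $b_j-1=(1-a_j)/(m-1)$ and $m\ge3$, we get
$$(m-1)\sum_j\log b_j-\log\det A\ge\Big(1-\frac1{m-1}\Big)\frac{|A-I|^2}{2m^2}\ge\frac{|A-I|^2}{4m^2}.$$
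Hence $E\log\det\Phi(A)\ge\nu\log\det A+|A-I|^2/4m^2$. Finally $\det A\le1$, so \eqref{dim} gives $\nu\log\det A\ge\frac E2\log\det A$.
\end{proof}

We return to the product. Take countably many points $z_\gamma\in X$ and weights $\mu_\gamma>0$ of sum $1$, and write $u_\gamma=u_{z_\gamma}$. At any point of $X$, put
\begin{equation}\label{HK}
H=\sum_\gamma\mu_\gamma\,\nabla u_\gamma\otimes\nabla u_\gamma,\qquad
K=\sum_\gamma\mu_\gamma\,\nabla^2u_\gamma,\qquad
J=\frac{(\det H)^{1/2}}{\det K}.
\end{equation}

\begin{proposition}\label{prod}
For all such data:
\begin{itemize}
\item[a)] if $H\ge\lambda I$, then $K\ge\lambda I$;
\item[b)] $J\le1$;
\item[c)] along any sequence of data for which $J\to1$, we have $|H-I|\to0$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $H_i$ and $K_i$ be the diagonal blocks. Put $A_i=n_i\sum_\gamma\mu_\gamma\,v_{\gamma,i}\otimes v_{\gamma,i}$, where the $v_{\gamma,i}$ are the radial vectors for $z_\gamma$. By \eqref{u},
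$$\tr A_i=n_i,\qquad H_i\le A_i,\qquad K=\bigoplus_iK_i,\qquad K_i\ge\Phi_i(A_i).$$
This gives a), because $\Phi_i$ preserves order and fixes $I$.

For b) and c) we may assume $H$ invertible. As in \cite{CF} and \cite{BCG07}, we use Fischer's inequality $\det H\le\prod\det H_i$, which is Hadamard's inequality in a basis diagonalizing the blocks. With Lemma \ref{det} it gives
$$J^2\le\prod_i\frac{\det A_i}{(\det\Phi_i(A_i))^2}\le\exp\Big(-\sum_i\frac{|A_i-I|^2}{2E_in_i^2}\Big)\le1 .$$
If $J\to1$, then $|A_i-I|\to0$ for every $i$. Thus $\liminf\det K\ge1$, and so $\liminf\det H\ge1$. Since $\tr H\le n$, the equality case of the arithmetic-geometric mean inequality forces all eigenvalues of $H$ to tend to $1$.
\end{proof}

\section{The main inequality}

Put $h=\Ent(Y,g)$, and fix $o\in\wt Y$ and $x_0\in X$. Given $c>h$, choose $s\in(h,c)$. On a Riemannian manifold, an $s$-Lipschitz function is a uniform limit of smooth $c$-Lipschitz functions \cite{AFLR}. So there is a smooth $\phi$ on $\wt Y$ with $|\phi-s\,d(o,\cdot)|\le1$ and $|d\phi|\le c$. For $\gamma\in\Gamma$, set
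$$w_\gamma(y)=e^{-\phi(\gamma^{-1}y)},\qquad z_\gamma=\rho(\gamma)x_0,\qquad
\mathcal B_y(x)=\sum_\gamma w_\gamma(y)\,u_\gamma(x).$$
The orbit $\Gamma o$ has exponential growth rate $h<s$. The distance $d(x_0,z_\gamma)$ is at most linear in the word length of $\gamma$, hence in $d(o,\gamma o)$. The series therefore converges locally uniformly. By \eqref{u} and the bound $|d\log w_\gamma|\le c$, its gradient in $x$ is a $C^1$ function of $(x,y)$, which may be differentiated term by term.

Each $\mathcal B_y$ is proper with positive definite Hessian. It has a unique critical point $F_c(y)$, characterized by
\begin{equation}\label{crit}
\sum_\gamma w_\gamma(y)\,\nabla u_\gamma(F_c(y))=0 .
\end{equation}
The map $F_c$ is $C^1$ by the implicit function theorem. It is $\rho$-equivariant because $\mathcal B_{\alpha y}\circ\rho(\alpha)=\mathcal B_y$ for $\alpha\in\Gamma$.

Let $H_c(y)$, $K_c(y)$, $J_c(y)$ be the quantities \eqref{HK} at the point $F_c(y)$, for the weights $\mu_\gamma=w_\gamma(y)/\sum_\alpha w_\alpha(y)$. We drop the index $c$ when it is fixed.

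\begin{lemma}\label{jac}
At every point, $|\Jac F_c|\le(c/\sqrt n)^nJ_c$. At a point where $|H_c-I|\le\varepsilon<1$, we also have
\begin{equation}\label{lip}
|dF_c|\le c\,\frac{\sqrt{1+\varepsilon}}{1-\varepsilon}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\beta_\gamma=d\log w_\gamma$. Differentiating \eqref{crit} along $\xi\in T_y\wt Y$ gives
$$K\,dF(\xi)=-\sum_\gamma\mu_\gamma\,\beta_\gamma(\xi)\,\nabla u_\gamma .$$
By the Cauchy--Schwarz inequality, for every $v\in T_{F(y)}X$,
$$\langle K\,dF(\xi),v\rangle^2\le\langle Hv,v\rangle\sum_\gamma\mu_\gamma\,\beta_\gamma(\xi)^2 .$$
If $H$ is singular, this shows that $K\,dF$ is not onto, so $\Jac F=0$. Otherwise take $v=H^{-1}K\,dF(\xi)$, which gives $|H^{-1/2}K\,dF(\xi)|^2\le\sum\mu_\gamma\beta_\gamma(\xi)^2$. Summing over an orthonormal basis of $T_y\wt Y$, we obtain
$$|H^{-1/2}K\,dF|\le c .$$
The first assertion follows, since $|\det L|\le(|L|/\sqrt n)^n$ for a linear map $L$ between Euclidean $n$-spaces. If $|H-I|\le\varepsilon$, then $H\le(1+\varepsilon)I$, and $K\ge(1-\varepsilon)I$ by Proposition \ref{prod} a). This gives \eqref{lip}.
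\end{proof}

\begin{proof}[Proof of Theorem \ref{main} i)]
By Lemma \ref{jac} and Proposition \ref{prod} b),
\begin{equation}\label{int}
|\vol(\rho)|\le\Big(\frac c{\sqrt n}\Big)^n\int_YJ_c\,dv_g\le\Big(\frac c{\sqrt n}\Big)^n\vol(Y,g).
\end{equation}
Let $c$ tend to $h$, and recall that $\Ent(X,g_0)=\sqrt n$.
\end{proof}

\section{Representations of maximal volume}

We now prove Theorem \ref{main} ii). Suppose first that $\rho$ and $(Y,g)$ are as described there. An equivariant map then descends to a map $Y\to X/\rho(\Gamma)$ between aspherical manifolds, inducing an isomorphism of fundamental groups. This is a homotopy equivalence, so $|\vol(\rho)|=\vol(X/\rho(\Gamma),g_0)$. Equality follows because $\Ent^n\cdot\vol$ is invariant under scaling.

Conversely, assume equality and $h>0$. Rescale $g$ so that $h=\sqrt n$, and orient $X$ so that
$$\vol(\rho)=\vol(Y,g).$$
Let $c$ run through a sequence decreasing to $\sqrt n$.

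\medskip
\noindent\textbf{Step 1: a uniform bound on $dF_c$.}
The function $q_c=|H_c-I|^2$ is $C^1$ and descends to $Y$. By \eqref{int}, the functions $J_c\le1$ tend to $1$ in $L^1(Y)$. So $q_c\to0$ in measure, by Proposition \ref{prod} c).

Differentiate the sum defining $H_c$ covariantly along $F_c$. We have $\sum|d\mu_\gamma|\le2c$, $|\nabla u_\gamma|^2\le n$ and $0\le\nabla^2u_\gamma\le3I$, whence $|\nabla_\xi H_c|\le2cn+6\sqrt n\,|dF_c|$ for unit $\xi$. Since $|H_c|\le n$, it follows that
$$|dq_c|\le C\,(1+|dF_c|),$$
with $C$ independent of $c$. On the set where $q_c\le\frac14$, inequality \eqref{lip} gives $|dF_c|\le3c$. Hence \emph{the functions $\min(q_c,\frac14)$ are uniformly Lipschitz on $Y$}. As they tend to $0$ in measure on a closed manifold, they tend to $0$ uniformly. Using \eqref{lip} again, we conclude that
\begin{equation}\label{energy}
\limsup_{c\to\sqrt n}\ \sup_{\wt Y}|dF_c|^2\le n .
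\end{equation}

\medskip
\noindent\textbf{Step 2: the points $F_c(o)$ stay bounded.}
Here we repeat the argument of \cite[Lemmas 4.10 and 4.11]{BCG07}. Suppose that a subsequence converges to a point $\theta$ of the visual boundary of $X$. For each $\gamma$, the distance from $F_c(o)$ to $\rho(\gamma)F_c(o)=F_c(\gamma o)$ is bounded, by \eqref{energy}. So $\rho(\Gamma)$ fixes $\theta$, and preserves the gradient $Z$ of a Busemann function of $\theta$.

That function is a nontrivial nonnegative combination of Busemann functions of the factors, which are smooth with constant positive Laplacian. Thus $d(\iota_Z\omega)=\lambda\omega$ for a constant $\lambda>0$. For an equivariant map $f$, Stokes' formula gives the contradiction
$$\lambda\vol(\rho)=\int_Yd(f^*\iota_Z\omega)=0 .$$

\medskip
\noindent\textbf{Step 3: the limit map.}
By Ascoli's theorem, a subsequence of $(F_c)$ converges locally uniformly to an equivariant Lipschitz map $F$. In charts, $dF_c$ converges weakly in $L^2$ to $dF$, while the coefficients of $g_0$ at $F_c$ converge uniformly. Lower semicontinuity and \eqref{energy} give $\int_U|dF|^2\le n\vol(U)$ for every small ball $U$. Therefore, almost everywhere,
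$$\Jac F\le\big(|dF|^2/n\big)^{n/2}\le1 .$$
But $\int_Y\Jac F\,dv_g=\vol(\rho)=\vol(Y,g)$, so both inequalities are equalities almost everywhere. This means that $dF$ is almost everywhere an orientation-preserving linear isometry.

\medskip
\noindent\textbf{Step 4: $F$ is an isometry.}
Let $\varphi$ be a harmonic function on an open set $V\subset X$. By Step 3, $F^*$ commutes with the Hodge star almost everywhere, so on $F^{-1}(V)$
$$*\,d(\varphi\circ F)=F^*(*\,d\varphi).$$
The right-hand side is weakly closed, being the pull-back of a closed form by a Lipschitz map. Thus $\varphi\circ F$ is weakly harmonic, and hence smooth by Weyl's lemma. Every point of $X$ has a chart whose coordinates are harmonic, so $F$ is smooth.

By continuity of $dF$, the map $F$ is a local isometry. It is a covering because $\wt Y$ is complete, and an isometry because $X$ is simply connected. Finally $\rho(\gamma)=F\circ\gamma\circ F^{-1}$. So $\rho$ is injective, $\rho(\Gamma)$ acts freely, properly and cocompactly, and $F$ induces an isometry from $(Y,g)$ onto $(X/\rho(\Gamma),g_0)$. This proves Theorem \ref{main}.\qed

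\section{Application to maps of nonzero degree}

The form of the theorem stated in \cite[Theorem 3.1]{BCG07} follows at once.

\begin{corollary}
Let $f:Y\to M$ be a continuous map of nonzero degree between closed oriented $n$-manifolds, where $M$ is a Riemannian quotient of $(X,g_0)$. Then
$$\Ent(Y,g)^n\vol(Y,g)\ge|\deg f|\,\Ent(X,g_0)^n\vol(M,g_0).$$
Equality holds if and only if, after rescaling $g$, the map $f$ is homotopic to a Riemannian covering.
\end{corollary}

\begin{proof}
The representation $\rho=f_*$ has volume $\deg f\cdot\vol(M,g_0)\ne0$, which gives the inequality. In the equality case, the isometry $F$ of Step 4 descends to a Riemannian covering of $M$. The geodesic homotopy from a lift of $f$ to $F$ is equivariant, so it descends as well. The converse is immediate.
\end{proof}

\end{document}
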